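\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\p}{\partial}

\begin{document}

\title[Uniform $L^p$ resolvent estimates for damped waves]{A short proof of the uniform $L^p$ resolvent estimates for the damped wave operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform $L^p$ resolvent estimates of Burq, Dos Santos Ferreira and Krupchyk for the stationary damped wave operator on a compact manifold. The corresponding estimate for the Laplacian is proved along the way. The main observation is that, when $\Im z$ exceeds a fixed constant, the long time part of $(-\Delta_g-z^2)^{-1}$ can be absorbed into the resolvent itself. The proof uses no Strichartz estimates, spectral cluster bounds, oscillatory integral theorems or stationary phase.
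\end{abstract}

\maketitle

\section{Introduction and statement of result}

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge3$, and $\|\cdot\|_p$ is the norm of $L^p(M)$. The Euclidean uniform Sobolev inequality of Kenig--Ruiz--Sogge \cite{KRS} has the following counterpart on $M$. It is due to Shen \cite{Shen} for the torus and to Dos Santos Ferreira--Kenig--Salo \cite{DKS} in general.

\begin{thm}\label{thm_laplace}
For each $\delta>0$ there is $C>0$ such that
\[
\|u\|_{\frac{2n}{n-2}}\le C\|(-\Delta_g-z^2)u\|_{\frac{2n}{n+2}},\qquad u\in C^\infty(M),\quad \Im z\ge\delta .
\]
\end{thm}

Burq--Dos Santos Ferreira--Krupchyk \cite{BDK} extended this to the stationary damped wave operator
\[
P(\tau)=-\Delta_g+2ia(x)\tau-\tau^2,\qquad a\in C^\infty(M;\R),\quad \tau\in\C .
\]
We write $\Spec(P)$ for the set of $\tau$ such that $P(\tau)$ has a nontrivial kernel in $L^2(M)$. Let $H$ be the Hamilton vector field of $|\xi|_g^2$ on $T^*M$, let $S^*M=\{|\xi|_g=1\}$, and put
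\begin{gather*}
\langle a\rangle_T=\frac1{2T}\int_{-T}^Ta\circ\exp(tH)\,dt,\\
A_+=\inf_{T>0}\sup_{S^*M}\langle a\rangle_T,\qquad A_-=\sup_{T>0}\inf_{S^*M}\langle a\rangle_T .
\end{gather*}
By \cite{KT,Lebeau,Sjostrand}, the eigenvalues approach the strip $\R+i[A_-,A_+]$ at high frequency. The main theorem of \cite{BDK}, which is the subject of this note, gives a uniform bound away from that strip.

\begin{thm}\label{thm_main}
For each $\delta>0$ there is $L>0$ with the following property. If $V$ is a neighborhood of $\Spec(P)\cap\{|\Re\tau|\le L\}$ and
\[
\Pi_{\delta,V}=\{|\Re\tau|\ge L,\ \Im\tau\notin(A_--\delta,A_++\delta)\}\cup\big(\{|\Re\tau|\le L\}\setminus V\big),
\]
then there is $C=C(\delta,V)$ such that
\[
\|u\|_{\frac{2n}{n-2}}\le C\|P(\tau)u\|_{\frac{2n}{n+2}},\qquad u\in C^\infty(M),\quad\tau\in\Pi_{\delta,V}.
\]
\end{thm}

Theorem \ref{thm_laplace} is the special case $a=0$, $V=\{|\Im\tau|<\delta\}$. It is not used in the proof.

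\begin{rem}\label{rem_range}
We also recover the extension given in \cite{BDK}: for $u\in C^\infty(M)$, $\tau\in\Pi_{\delta,V}$ and $\frac{2n}{n+2}\le p\le\frac{2(n+1)}{n+3}$,
\[
\|u\|_{p'}\le C|\tau|^{2n(\frac1p-\frac12)-2}\|P(\tau)u\|_p,\qquad \frac1p+\frac1{p'}=1 .
\]
For $a=0$, the endpoint $p=\frac{2(n+1)}{n+3}$ was obtained independently by Frank--Schimmer \cite{FS}.
\end{rem}

The proof in \cite{BDK} factors the operator microlocally, applies semiclassical Strichartz estimates, conjugates by a pseudodifferential weight, and treats five regions of the $\tau$-plane separately. For the Laplacian there are other routes. The papers \cite{DKS,FS} use the Carleson--Sj\"olin theory. Cuenin \cite{Cuenin} starts from Sogge's spectral cluster bounds \cite{Sogge} and combines a microlocal reduction with the Christ--Kiselev lemma. Closest to this note is the work of Bourgain--Shao--Sogge--Yao \cite{BSSY}, see also \cite{SY}. There the resolvent is written as an integral of the wave propagator. Short times are handled by the Hadamard parametrix and stationary phase, and long times by the cluster bounds.

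We take the wave representation and its dyadic splitting in time from \cite{BSSY}. The argument is then shortened in three places.
\begin{enumerate}
\item Long times need no separate estimate. Their multiplier is bounded pointwise by $C/\Im z$ times the positive part of the resolvent multiplier, so they are absorbed once $\Im z$ is large. This replaces the cluster bounds, and we have not found it in the literature.
\item In the variable $t^2$, the singular terms of the wave kernel are derivatives of integer or half-integer order. This gives the required kernel bound directly. The dyadic pieces are then summed as in Tomas \cite{Tomas}.
\item The damping enters only through an $L^2$ estimate. A resolvent identity converts that estimate into the $L^p$ estimate on all of $\Pi_{\delta,V}$ at once. Similar identities appear in \cite{FS} for a parametrix remainder, and stability under perturbations is studied in \cite{Cuenin}.
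\end{enumerate}
The $L^2$ estimate is known, and we reprove it using Lebeau's defect measure method \cite{Lebeau} and Sj\"ostrand's averaging \cite{Sjostrand}. We also include Hadamard's classical construction. Apart from basic distribution and elliptic theory, Theorem \ref{thm_main} then rests only on the Sobolev embedding, the Riesz--Thorin theorem and the textbook facts in Subsection \ref{sub_semi}.

Section \ref{sec_prelim} contains the preliminaries, and Section \ref{sec_laplace} treats the Laplacian for large $\Im z$. Theorem \ref{thm_main} is proved in Section \ref{sec_damped}. Section \ref{sec_remark} is needed only for Remark \ref{rem_range}.

\section{Preliminaries on spectral multipliers and the wave kernel}\label{sec_prelim}

Until Section \ref{sec_remark} we fix $p=\frac{2n}{n+2}$, so that $p'=\frac{2n}{n-2}$. We set $\Lambda=\sqrt{-\Delta_g}$.

\subsection{Comparison of multipliers}
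For a bounded function $F=F(\lambda)$ on $[0,\infty)$, let
\[
[F]=\|F(\Lambda)\|_{p\to p'}=\sup|(F(\Lambda)f_1,f_2)_{L^2}|\in[0,\infty],
\]
where the supremum is over smooth $f_1,f_2$ with $\|f_1\|_p,\|f_2\|_p\le1$. The following is a form of the $TT^*$ principle.

\begin{lem}\label{lem_compare}
If $|F|\le\Re G$ on $[0,\infty)$, then $[F]\le[G]$. If $|F|^2\le\Re G$, then $\|F(\Lambda)\|_{p\to2}$ and $\|F(\Lambda)\|_{2\to p'}$ are at most $[G]^{1/2}$.
\end{lem}

\begin{proof}
Expand in eigenfunctions. In the first case, the Cauchy--Schwarz inequality gives
\[
|(F(\Lambda)f_1,f_2)|^2\le\Re(G(\Lambda)f_1,f_1)\,\Re(G(\Lambda)f_2,f_2)\le[G]^2\|f_1\|_p^2\|f_2\|_p^2 .
\]
In the second case, $\|F(\Lambda)f\|_2^2\le\Re(G(\Lambda)f,f)\le[G]\|f\|_p^2$. The same holds for $\overline F$, and duality gives the bound from $L^2$ to $L^{p'}$.
\end{proof}

The Sobolev embeddings $L^p\subset H^{-1}$ and $H^1\subset L^{p'}$ show that
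\begin{equation}\label{eq_sobolev}
[(1+\lambda^2)^{-1}]<\infty .
\end{equation}

\subsection{The wave kernel}\label{sub_wave}
In this subsection we assume that the injectivity radius of $M$ exceeds $3$. For $\Re\alpha>-1$ let $\chi_+^\alpha(s)=s_+^\alpha/\Gamma(\alpha+1)$, and extend this to an entire family of distributions by $(\chi_+^\alpha)'=\chi_+^{\alpha-1}$. Then $s\chi_+^{\alpha-1}=\alpha\chi_+^\alpha$, and $\chi_+^{-k}=\delta_0^{(k-1)}$ for integers $k\ge1$. Put
\[
S(t)=\Lambda^{-1}\sin t\Lambda,\qquad \alpha_\nu=\nu-\frac{n-1}2,\qquad N=2n .
\]
The next lemma is Hadamard's parametrix, see \cite[Section 17.4]{Hormander}.

\begin{lem}\label{lem_hadamard}
Let $y\in M$ and $r=d_g(x,y)$. For $0<t<3$,
\begin{equation}\label{eq_hadamard}
S(t)\delta_y=\sum_{\nu=0}^Nw_\nu(x)\chi_+^{\alpha_\nu}(t^2-r^2)+E(t,x),
\end{equation}
where the $w_\nu$ are smooth on $\{r\le3\}$, and $w_\nu$ and $E$ are bounded uniformly in $y$.
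\end{lem}

\begin{proof}
Use normal coordinates at $y$, with volume element $\Theta(x)\,dx$. Then $\Delta_gr^2=2n+2r\p_r\log\Theta$. Writing $\chi_+^\alpha$ for $\chi_+^\alpha(t^2-r^2)$, the chain rule gives, for $t>0$,
\[
(\p_t^2-\Delta_g)(w\chi_+^{\alpha_\nu})=4\Theta^{-1/2}\big((r\p_r+\nu)(\Theta^{1/2}w)\big)\chi_+^{\alpha_\nu-1}-(\Delta_gw)\chi_+^{\alpha_\nu}.
\]
Define
\[
w_0=\frac{\Theta^{-1/2}}{2\pi^{(n-1)/2}},\qquad
w_\nu(x)=\frac{\Theta^{-1/2}(x)}4\int_0^1s^{\nu-1}(\Theta^{1/2}\Delta_gw_{\nu-1})(sx)\,ds .
\]
All derivatives of these functions are bounded uniformly in $y$. If $U$ is the sum in \eqref{eq_hadamard}, the terms telescope:
\[
(\p_t^2-\Delta_g)U=-Y,\qquad Y=(\Delta_gw_N)\chi_+^{\alpha_N}.
\]
By homogeneity, the $\nu$-th term of $U(t)$, tested against $f\in C^\infty(M)$, equals
\[
t^{2\nu+1}\big\langle\chi_+^{\alpha_\nu}(1-|x|^2),(\Theta w_\nu f)(tx)\big\rangle_{\R^n}.
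\]
The beta integral and analytic continuation give $\langle\chi_+^\alpha(1-|x|^2),1\rangle=\pi^{n/2}/\Gamma(\alpha+1+\frac n2)$, which is $2\pi^{(n-1)/2}$ for $\alpha=\alpha_0$. Hence $U(0+)=0$ and $\p_tU(0+)=\delta_y$. Duhamel's formula, applied to each eigenfunction coefficient, yields
\[
E(t)=S(t)\delta_y-U(t)=\int_0^tS(t-s)Y(s)\,ds .
\]
Since $\alpha_N>n$, the functions $Y(s)$ are uniformly bounded in $C^n(M)\subset H^n(M)$. As $\|S(t)\|_{H^n\to H^n}\le t$ and $H^n\subset L^\infty$, the function $E$ is uniformly bounded.
\end{proof}

\begin{lem}\label{lem_kernel}
Let $\omega\ge1$, and let $\phi\in C^\infty(\R)$ be supported in $[1/\omega,2]$, with $|\phi^{(k)}(t)|\le t^{\frac{n-1}2}\omega^k$ for $0\le k\le n$. Then, with $C$ depending only on $(M,g)$,
\[
\Big\|\int\phi(t)\cos t\Lambda\,dt\Big\|_{1\to\infty}\le C\omega^{\frac{n-1}2}.
\]
\end{lem}

\begin{proof}
The operator equals $-\int\phi'(t)S(t)\,dt$, and we bound its kernel using \eqref{eq_hadamard}. The remainder $E$ and the terms with $\alpha_\nu\ge0$ are bounded functions. They contribute $O(\omega)$, which suffices as $n\ge3$.

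For the other terms put $s=t^2$ and $\Phi(s)=\phi(\sqrt s)$, so that $\phi'(t)\,dt=\Phi'(s)\,ds$. Since $\frac d{ds}=\frac1{2t}\frac d{dt}$ and $1/t\le\omega$ on the support,
\begin{equation}\label{eq_Phi}
|\Phi^{(k)}(t^2)|\le Ct^{\frac{n-1}2-k}\omega^k,\qquad0\le k\le n .
\end{equation}
It is enough to show that $I_\kappa=\langle\chi_+^{-\kappa}(s-r^2),\Phi'(s)\rangle$ is $O(\omega^\kappa)$ for $\kappa\in\frac12\mathbb Z$ with $0<\kappa\le\frac{n-1}2$. If $\kappa$ is an integer, then $|I_\kappa|=|\Phi^{(\kappa)}(r^2)|$, and \eqref{eq_Phi} applies. If $\kappa=k+\frac12$, put $\Psi(t)=\Phi^{(k)}(t^2)$. By \eqref{eq_Phi},
\[
|\Psi(t)|\le Ct^{1/2}\omega^k,\qquad|\Psi'(t)|\le Ct^{1/2}\omega^{k+1},
\]
and
\[
|I_\kappa|=\pi^{-1/2}\Big|\int_r^\infty(t^2-r^2)^{-1/2}\Psi'(t)\,dt\Big| .
\]
Split this integral at $t=r+1/\omega$ and integrate by parts in the unbounded part. Using $t^2-r^2\ge t(t-r)$, we obtain
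\[
|I_\kappa|\le C\Big(\omega^{k+1}\int_0^{1/\omega}\frac{dv}{v^{1/2}}+\omega^{k+\frac12}+\omega^k\int_{1/\omega}^\infty\frac{dv}{v^{3/2}}\Big)\le C\omega^\kappa .\qedhere
\]
\end{proof}

\subsection{Semiclassical facts}\label{sub_semi}
Let $\Op$ be a semiclassical quantization on $M$, see \cite[Chapter 14]{Zworski}. For $b\in C_0^\infty(T^*M)$ and $\eta\in C_0^\infty(\R)$, the operator $\Op(b)$ is bounded on $L^2$ uniformly in $h$. Up to errors of norm $O(h)$ on $L^2$, both $a\Op(b)$ and $\Op(b)a$ equal $\Op(ab)$, and
\begin{equation}\label{eq_calculus}
\tfrac ih[-h^2\Delta_g,\Op(b)]=\Op(Hb),\qquad\eta(-h^2\Delta_g)=\Op\big(\eta(|\xi|_g^2)\big).
\end{equation}
If $h_k\to0$ and $\|u_k\|_2=1$, then along a subsequence there is a nonnegative Radon measure $\mu$ on $T^*M$, called a defect measure, such that
\[
(\operatorname{Op}_{h_k}(b)u_k,u_k)\to\int b\,d\mu\qquad\text{for all }b\in C_0^\infty(T^*M).
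\]
See \cite[Chapter 5]{Zworski} and \cite[Appendix E]{DZ}.

\section{Laplace operator. The estimate for large $\Im z$}\label{sec_laplace}

\begin{prop}\label{prop_free}
There are $K\ge1$ and $C>0$ such that, for $\Im z\ge K$, the resolvent $R=(-\Delta_g-z^2)^{-1}$ satisfies
\[
\|R\|_{p\to p'}\le C,\qquad\|R\|_{p\to2}+\|R\|_{2\to p'}\le C|z|^{-1/2}.
\]
\end{prop}

\begin{proof}
Multiplying $g$ by a constant only changes $K$ and $C$, so we may assume that the injectivity radius exceeds $3$. We have $R=\frac izm(\Lambda)$, where
\[
m(\lambda)=\int_0^\infty e^{izt}\cos t\lambda\,dt=\frac i2\Big(\frac1{z+\lambda}+\frac1{z-\lambda}\Big).
\]
The real part of $m$ is positive, and
\begin{equation}\label{eq_positive}
|m|^2\le\frac12\sum_\pm|z\pm\lambda|^{-2}=\frac{\Re m}{\Im z}.
\end{equation}
By \eqref{eq_positive} and Lemma \ref{lem_compare}, all three bounds follow from $[m]\le C|z|$, which we now prove. Note that $[m]$ is finite, by \eqref{eq_sobolev} and the bound $|m|\le C_z(1+\lambda^2)^{-1}$.

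Fix a smooth $\rho$ with $\rho(t)=1$ for $t\le1$ and $\rho(t)=0$ for $t\ge2$. Put $\psi(t)=\rho(t)-\rho(2t)$ and $K=2+2\|\rho''\|_{L^1}$. Let $J$ be the integer with $2^J\le|z|<2^{J+1}$. Inserting the partition
\[
1=\rho(2^Jt)+\sum_{j=0}^{J-1}\psi(2^jt)+(1-\rho(t))
\]
into the integral defining $m$, we write $m=m_{\rm short}+\sum_{j=0}^{J-1}m_j+m_{\rm long}$.

\smallskip
\emph{Short times.} The function $\phi(t)=\rho(2^Jt)e^{izt}$ vanishes for $t\ge4/|z|$, and $|\phi^{(k)}(t)|\le C|z|^k$ for $t\ge0$ and $k\le2$. Hence $|m_{\rm short}|\le C/|z|$, and
\[
\lambda^2|m_{\rm short}|=\Big|\phi'(0)+\int_0^\infty\phi''(t)\cos t\lambda\,dt\Big|\le C|z| .
\]
Therefore
\begin{equation}\label{eq_short}
|m_{\rm short}|\le C|z|(|z|^2+\lambda^2)^{-1},
\end{equation}
and $[m_{\rm short}]\le C|z|$ by Lemma \ref{lem_compare} and \eqref{eq_sobolev}.

\smallskip
\emph{Intermediate times.} The function $\psi(2^jt)e^{izt}$ is supported in $[2^{-j-1},2^{1-j}]\subset[1/|z|,2]$, and its $k$-th derivative is $O(|z|^k)$. After division by $C2^{j(n-1)/2}$, it satisfies the hypothesis of Lemma \ref{lem_kernel} with $\omega=|z|$. Since $\|\cos t\Lambda\|_{2\to2}\le1$, we get
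\[
\|m_j(\Lambda)\|_{2\to2}\le C2^{-j},\qquad\|m_j(\Lambda)\|_{1\to\infty}\le C(2^j|z|)^{\frac{n-1}2}.
\]
The Riesz--Thorin theorem, with weights $1-\frac2n$ and $\frac2n$, gives $[m_j]\le C2^{j/n}|z|^{1-1/n}$. Thus $\sum_{j<J}[m_j]\le C|z|$.

\smallskip
\emph{Long times.} Two integrations by parts give
\[
m_{\rm long}=\frac12\sum_\pm\frac1{(z\pm\lambda)^2}\int_1^2\rho''(t)e^{i(z\pm\lambda)t}\,dt .
\]
By \eqref{eq_positive} and the choice of $K$,
\begin{equation}\label{eq_long}
|m_{\rm long}|\le\frac{\|\rho''\|_{L^1}}{\Im z}\Re m\le\frac12\Re m ,
\end{equation}
so $[m_{\rm long}]\le\frac12[m]$ by Lemma \ref{lem_compare}.

\smallskip
Altogether $[m]\le C|z|+\frac12[m]$. Since $[m]$ is finite, this proves $[m]\le C|z|$.
\end{proof}

\section{Damped wave equation. Proof of Theorem \ref{thm_main}}\label{sec_damped}

\subsection{The $L^2$ estimate}

\begin{lem}\label{lem_quasimodes}
Suppose that $|\tau_k|\to\infty$, $u_k\in C^\infty(M)$, $\|u_k\|_2=1$ and $\|P(\tau_k)u_k\|_2=o(|\tau_k|)$. Then $\Im\tau_k$ is bounded, and its limit points lie in $[A_-,A_+]$.
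\end{lem}

\begin{proof}
For real $\lambda$, both numbers $|\tau\pm\lambda|$ are at least $|\Im\tau|$, and the larger one is at least $|\tau|$. By the spectral theorem,
\[
\|P(\tau_k)u_k\|_2\ge|\tau_k|\big(|\Im\tau_k|-2\|a\|_\infty\big),
\]
so $\Im\tau_k$ is bounded. Pass to a subsequence with $\Im\tau_k\to\beta$. Since $\overline{P(\tau)u}=P(-\bar\tau)\bar u$, we may assume that $\Re\tau_k\to+\infty$. Set $h=1/\Re\tau_k$ and $Q=-h^2\Delta_g-1$, and drop the index $k$. The hypothesis becomes
\begin{equation}\label{eq_quasimode}
Qu=2ih(\beta-a)u+o_{L^2}(h).
\end{equation}

Let $\mu$ be a defect measure of the sequence. Since $\|Qu\|_2\to0$, the spectral theorem gives $\|\eta(-h^2\Delta_g)u-\eta(1)u\|_2\to0$ for every $\eta\in C_0^\infty(\R)$. By \eqref{eq_calculus}, $\int\eta(|\xi|_g^2)\,d\mu=\eta(1)$, so $\mu$ is a probability measure carried by $S^*M$. For $B=\Op(b)$ with $b\in C_0^\infty(T^*M)$, equation \eqref{eq_quasimode} gives
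\begin{align*}
\tfrac ih([Q,B]u,u)&=\tfrac ih\big((Bu,Qu)-(BQu,u)\big)\\
&=2\big((\beta-a)Bu+B(\beta-a)u,\,u\big)+o(1).
\end{align*}
In the limit, $\int\big(Hb+4(a-\beta)b\big)\,d\mu=0$.

Given $T>0$, take $b=e^q$ near $S^*M$, where
\[
q=\frac2T\int_{-T}^T\int_0^ta\circ\exp(sH)\,ds\,dt,\qquad Hq=4\langle a\rangle_T-4a .
\]
We obtain $\int(\langle a\rangle_T-\beta)e^q\,d\mu=0$. Hence $\inf_{S^*M}\langle a\rangle_T\le\beta\le\sup_{S^*M}\langle a\rangle_T$ for every $T$, which means that $A_-\le\beta\le A_+$.
\end{proof}

Fix $\delta>0$. There is $L\ge1$ such that
\[
|\tau|\,\|v\|_2\le L\|P(\tau)v\|_2\quad\text{if }v\in C^\infty(M),\ |\tau|\ge L,\ \Im\tau\notin(A_--\delta,A_++\delta).
\]
Indeed, counterexamples for $L=1,2,\dots$ would contradict Lemma \ref{lem_quasimodes}. This is the constant $L$ of the theorem.

Now let $V$ be given. The points of $\Pi_{\delta,V}$ not covered by the last estimate lie in a compact subset of $\{|\Re\tau|\le L\}\setminus\operatorname{int}V$, which contains no eigenvalue. On this compact set $\|v\|_2\le C\|P(\tau)v\|_2$. Otherwise there would be $\tau_k\to\tau$ in the set and unit vectors $v_k$ with $P(\tau_k)v_k\to0$ in $L^2$. The $v_k$ would be bounded in $H^2$, and a subsequence would converge in $L^2$ to a nonzero solution of $P(\tau)v=0$. We have thus proved
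\begin{equation}\label{eq_L2}
(1+|\tau|)\|v\|_2\le C\|P(\tau)v\|_2,\qquad v\in C^\infty(M),\quad\tau\in\Pi_{\delta,V}.
\end{equation}

\subsection{From $L^2$ to $L^p$}\label{sub_transfer}
Let $\tau\in\Pi_{\delta,V}$. Choose the sign so that $\Im(\pm\tau)\ge0$, and set $z=\pm\tau+iK$. Then $\Im z\ge K$ and $|\tau|\le|z|\le|\tau|+K$. Moreover,
\[
P(\tau)=-\Delta_g-z^2+W,\qquad W=2ia\tau\pm2iK\tau-K^2,\qquad\|W\|_\infty\le C|z| .
\]
Let $u\in C^\infty(M)$, $f=P(\tau)u$ and $R=(-\Delta_g-z^2)^{-1}$. Then
\[
P(\tau)(u-Rf)=-WRf,\qquad u=Rf-RWu .
\]
The first identity and \eqref{eq_L2} give $\|u-Rf\|_2\le C\|Rf\|_2$, and so $\|u\|_2\le C\|Rf\|_2$. The second identity then gives
\begin{equation}\label{eq_transfer}
\|u\|_{p'}\le\big(\|R\|_{p\to p'}+C|z|\,\|R\|_{2\to p'}\|R\|_{p\to2}\big)\|f\|_p .
\end{equation}
By Proposition \ref{prop_free}, the expression in parentheses is bounded independently of $\tau$. This proves Theorem \ref{thm_main}, and with it Theorem \ref{thm_laplace}. \qed

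\section{Other exponents. Proof of Remark \ref{rem_range}}\label{sec_remark}

Now let $\frac{2n}{n+2}\le p\le\frac{2(n+1)}{n+3}$ and $\theta=\frac1p-\frac1{p'}\in[\frac2{n+1},\frac2n]$, and define $[F]$ with this $p$. Lemma \ref{lem_compare}, \eqref{eq_sobolev} and \eqref{eq_transfer} remain valid with the same proofs. In the setting of Section \ref{sec_laplace}, we shall show that
\begin{equation}\label{eq_goal}
[m]\le C|z|^{n\theta-1},\qquad\Im z\ge K ,
\end{equation}
with $C$ independent of $p$. Together with \eqref{eq_positive}, this bounds the parentheses in \eqref{eq_transfer} by $C|z|^{n\theta-2}$. The remark follows, since $|z|\ge|\tau|$ and $n\theta-2=2n(\frac1p-\frac12)-2\le0$.

The term $m_{\rm long}$ is absorbed by \eqref{eq_long} as before. By \eqref{eq_short}, the operator $m_{\rm short}(\Lambda)$ has norm $O(|z|^{-1})$ on $L^2$ and $O(|z|)$ from $L^{\frac{2n}{n+2}}$ to $L^{\frac{2n}{n-2}}$. Interpolation gives $[m_{\rm short}]\le C|z|^{n\theta-1}$.

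For the intermediate times we use an analytic family, in the spirit of \cite{KRS}. Put $\rho_z(t)=\rho(t)-\rho(2^Jt)$, $\sigma=\frac1\theta-1\in[\frac{n-2}2,\frac{n-1}2]$, and
\[
T_\zeta=(\zeta+1)e^{\zeta^2}\int_0^\infty(|z|t)^\zeta\rho_z(t)e^{izt}\cos t\Lambda\,dt .
\]
For fixed $z$, this family of operators on $L^2$ is entire, and bounded in the strip $-1\le\Re\zeta\le\sigma$. Also $T_0=\sum_{j<J}m_j(\Lambda)$.

Let $\Re\zeta=\sigma$. On the support of $\rho_z$ we have $|z|t\ge1$, so for $k\le n$ the $k$-th derivative of $(|z|t)^\zeta\rho_z(t)e^{izt}$ is at most $C(1+|\zeta|)^n(|z|t)^{\frac{n-1}2}|z|^k$. Lemma \ref{lem_kernel} gives $\|T_\zeta\|_{1\to\infty}\le C|z|^{n-1}$.

Let $\zeta=-1+i\gamma$ with $\gamma\in\R\setminus\{0\}$, the case $\gamma=0$ being trivial. For $w=z\pm\lambda$, consider
\[
I(t)=\int_{1/|w|}^ts^\zeta e^{iws}\,ds .
\]
If $t\le1/|w|$, the bound $|e^{iws}-1|\le|w|s$ gives $|I(t)|\le2/|\gamma|+1$. If $t\ge1/|w|$, an integration by parts gives $|I(t)|\le3+|\gamma|$. Since $\|\rho_z'\|_{L^1}\le C$,
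\[
\Big|\gamma\int_0^\infty t^\zeta\rho_z(t)e^{iwt}\,dt\Big|=\Big|\gamma\int_0^\infty\rho_z'(t)I(t)\,dt\Big|\le C(1+|\gamma|)^2 .
\]
By the spectral theorem, $\|T_\zeta\|_{2\to2}\le C|z|^{-1}$.

Stein's interpolation theorem \cite{Stein} states that, for such a family, bounds $B_0$ on $L^2$ for $\Re\zeta=-1$ and $B_1$ from $L^1$ to $L^\infty$ for $\Re\zeta=\sigma$ imply $\|T_0\|_{p\to p'}\le B_0^{1-\theta}B_1^\theta$, where $\theta=1/(1+\sigma)$. Here this gives $\|T_0\|_{p\to p'}\le C|z|^{n\theta-1}$, which completes the proof of \eqref{eq_goal}. \qed

\end{document}
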